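# A short proof of Zhang's spectral sequence for 2-periodic links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang constructed a spectral sequence from the annular Khovanov homology of a 2-periodic link to that of its quotient. We give a short, self-contained proof by constructing a chain map from the complex of the quotient to the Tate complex. The proof uses neither an analysis of higher differentials nor stable homotopy theory. The same map gives the analogous spectral sequence for ordinary Khovanov homology.

## 1. Introduction

Coefficients are in $\mathbb F=\mathbb F_2$ unless stated otherwise, and $\Lambda=\mathbb F[\theta,\theta^{-1}]$. We write $AKh^{j,k}$ for annular Khovanov homology [APS, R] in quantum grading $j$ and annular grading $k$, and $Kh^J$ for Khovanov homology [K] in quantum grading $J$. Both are summed over all homological degrees.

**Theorem 1.** *Let $\tilde L$ be a 2-periodic link with quotient link $L$.*

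*(a) For all integers $j,k$ there is a spectral sequence with*
$$E^1\cong AKh^{2j-k,k}(\tilde L)\otimes\Lambda,\qquad E^\infty\cong AKh^{j,k}(L)\otimes\Lambda .$$
*In particular, $\dim AKh^{j,k}(L)\le \dim AKh^{2j-k,k}(\tilde L)$.*

*(b) For every integer $J$ there is a spectral sequence with*
$$E^1\cong Kh^{J}(\tilde L)\otimes\Lambda,\qquad E^\infty\cong\bigoplus_{2j-k=J} AKh^{j,k}(L)\otimes\Lambda .$$

**Previous proofs.** Part (a) is the main theorem of Zhang [Z]. Cornish [C] had treated the next-to-top annular grading of braid closures. Zhang works with the second spectral sequence of the Tate bicomplex. She computes its $d^2$ in six cases. She then rules out all higher differentials by reducing to connected configurations, encoding these as graphs, and estimating gradings.

Part (b), conjectured in [Z], was proved by Stoffregen and Zhang [SZ] and by Borodzik, Politarczyk and Silvero [BPS]. These papers also reprove (a), and they cover all prime periods, which we do not. They construct an equivariant Khovanov stable homotopy type, identify its fixed points, and apply Smith theory. The introduction of [SZ] remarks that the resulting relationship "does not seem to follow in a simple way from the chain complex description of Khovanov homology."

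**What is new.** The contribution is the proof. We correct the obvious map, which lifts a generator to the double cover, to a chain map into the Tate complex. Its leading term makes it a quasi-isomorphism, so higher differentials never have to be examined. The construction has two short steps:

- Lemma 6 obtains all the correction terms at once from one acyclic ideal in a finite-dimensional algebra.
- Lemma 7 passes from symmetric resolutions to all resolutions by a one-line identity.

**What is borrowed.** The Tate complex is Zhang's, and Lemma 5 is a form of her $d^2$ computation. Lemmas 3 and 4 restate the ladybug matching of Lipshitz and Sarkar [LS] in the surface-based form due to Hu, Kriz and Kriz [HKK]; see also [LLS]. We derive them directly, using the Seifert form. Looking at the fixed part of this structure is an idea from [SZ, BPS].

All of these lemmas are proved below. We assume only the construction and invariance of $Kh$ and $AKh$, and textbook facts about surfaces, linking numbers and filtered complexes.

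## 2. Reduction to a chain map

### Conventions

Consider an oriented link diagram in $\mathbb C\setminus\{0\}$. A *state* is a set $u$ of crossings. It determines the resolution in which exactly these crossings are 1-resolved. A *generator* is a state together with a label $+$ or $-$ on each circle of its resolution. A circle is *essential* if it encloses $0$, and *trivial* otherwise. The gradings are
$$i=|u|-n_-,\qquad j=|u|+n_+-2n_-+\sum_{\text{all circles}}\text{label},\qquad k=\sum_{\text{essential circles}}\text{label},$$
where $n_\pm$ count the positive and negative crossings.

The edge map $d_c$ at a crossing $c$ is zero if $c\in u$. Otherwise it adds $c$ to $u$, keeps the labels of unaffected circles, and acts on the others by
$$\begin{aligned}
\text{merge:}&\quad (+,+)\mapsto +,\qquad (+,-),\,(-,+)\mapsto -,\qquad (-,-)\mapsto 0,\\
\text{split:}&\quad +\mapsto (+,-)+(-,+),\qquad -\mapsto(-,-).
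\end{aligned}$$
The edge maps commute and square to zero. Their sum is the Khovanov differential. It raises $i$ by one, preserves $j$, and does not raise $k$. Its $k$-preserving part is the annular differential.

There is an *arrow* $x\to y$ at $c$ if the generator $y$ occurs in $d_cx$. A *path* is a sequence of consecutive arrows, possibly empty. A path from a generator over $u$ to one over $v$ determines an *ordering* of $v\setminus u$.

Now fix a diagram $D$ of $L$, with crossings $1,\dots,n$. Its preimage $\tilde D$ under $z\mapsto z^2$, with the lifted orientation, is a diagram of $\tilde L$. Let $\tau$ be the half-turn about $0$. We use the following notation.

- $C$ is the span of the generators of $D$, and $d_A$ is its annular differential.
- $\tilde C$ is the span of the generators of $\tilde D$, with Khovanov differential $\tilde d$ and annular differential $\tilde d_A$.
- $d_m'$ and $d_m''$ are the edge maps at the two lifts of the crossing $m$.

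The involution $\tau$ permutes the generators of $\tilde C$, and $\tau d_m'=d_m''\tau$. Hence
$$\partial=\tilde d+1+\tau\qquad\text{and}\qquad \partial_A=\tilde d_A+1+\tau$$
square to zero. Complexes below are allowed to be ungraded.

Lifting labels gives a bijection $x\mapsto\tilde x$ from the generators of $C$ to the $\tau$-fixed generators of $\tilde C$. We extend it linearly. An essential circle has one circle above it and a trivial circle has two, so
$$i(\tilde x)=2i(x),\qquad j(\tilde x)=2j(x)-k(x),\qquad k(\tilde x)=k(x).\tag{1}$$

We use two elementary facts.

**(F1)** If an involution $\tau$ permutes a basis, then the fixed basis elements form a basis for the homology of $1+\tau$.

**(F2)** A finitely filtered complex with acyclic associated graded is acyclic. By taking cones, a filtered chain map that is a quasi-isomorphism on the associated graded is a quasi-isomorphism.

### The chain map

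**Theorem 2.** *There is a linear map $\Phi:C\to\tilde C$ with $\partial\Phi=\Phi d_A$ such that*
$$\Phi x\in\tilde x+R_x$$
*for each generator $x$. Here $R_x$ is the span of the generators reachable from $\tilde x$ by a nonempty path.*

*Proof of Theorem 1, assuming Theorem 2.* By (1), $\Phi$ sends $C^{j,k}$ into quantum grading $2j-k$ and does not raise $k$. Let $\Phi_A$ be its $k$-preserving part. Taking $k$-preserving parts in $\partial\Phi=\Phi d_A$ gives $\partial_A\Phi_A=\Phi_Ad_A$.

Filter $\tilde C$ by $i$ and $C$ by $2i$. On the associated graded complexes, both $\Phi$ and $\Phi_A$ become the map
$$(C,0)\to(\tilde C,1+\tau),\qquad x\mapsto\tilde x.$$
By (F1) and (F2), both are quasi-isomorphisms. Separating the gradings gives
$$H(\tilde C^{2j-k,k},\partial_A)\cong AKh^{j,k}(L),\qquad H(\tilde C^{J},\partial)\cong\bigoplus_{2j-k=J}AKh^{j,k}(L).\tag{2}$$

Zhang's Tate complex is $\tilde C^{2j-k,k}\otimes\Lambda$ with differential $\tilde d_A+\theta(1+\tau)$, where $\theta$ has homological degree one. Setting $\theta=1$ identifies each of its total degrees with $\tilde C^{2j-k,k}$, and its differential with $\partial_A$. By (2), its homology is $AKh^{j,k}(L)$ in every total degree.

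The filtration by powers of $\theta$ is finite in each total degree, so its spectral sequence converges. The $E^1$ page is $AKh^{2j-k,k}(\tilde L)\otimes\Lambda$. The $E^\infty$ page is a graded $\Lambda$-module of dimension $\dim AKh^{j,k}(L)$ in each total degree, and is therefore isomorphic to $AKh^{j,k}(L)\otimes\Lambda$. This proves (a). The same argument with $(\tilde C^J,\tilde d)$ proves (b). ∎

## 3. Paths in the cube of resolutions

Let $x,z$ be generators over states $u\subseteq v$. Let $\Sigma\subset\mathbb C\times[0,1]$ be the usual cobordism between their resolutions. It has one saddle over each crossing of $v\setminus u$ and is vertical elsewhere. Call a boundary circle of $\Sigma$ an *exit* if it is a bottom circle labelled $-$ by $x$, or a top circle labelled $+$ by $z$.

Given an ordering of $v\setminus u$, place the saddles at heights in that order. Collapsing each component of each level set to a point turns $\Sigma$ into a graph, its Reeb graph. The trivalent vertices are the saddles, and each edge represents a horizontal circle. Such a circle is nonseparating in its component exactly when its edge lies on a cycle.

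A path from $x$ to $z$ with this ordering is a labelling of the edges that extends $x$ and $z$ and obeys the merge and split rules. Direct the $+$ edges upward and the $-$ edges downward. Both rules then become the same condition:
$$\textit{every saddle has exactly one outgoing edge.}\tag{3}$$

**Lemma 3.** *A path from $x$ to $z$ with a given ordering exists if and only if every component of $\Sigma$ satisfies*
$$\text{genus}+\text{number of exits}=1.$$
*In that case, such paths correspond bijectively to the choices of a direction for the unique cycle in the graph of each genus-one component.*

*Proof.* The components can be treated separately. For a cylinder, the condition says that its two labels agree.

Consider a component with $s\ge1$ saddles, genus $g$ and $\varepsilon$ exits. Its graph has first Betti number $g$, so $s-1+g$ of its edges join two saddles. Counting outgoing edges in (3) gives $s=(s-1+g)+\varepsilon$. Thus $g+\varepsilon=1$ is necessary.

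Under (3), following outgoing edges leads either to an exit or around a directed cycle. If $(g,\varepsilon)=(0,1)$, all edges must therefore point toward the exit. If $(g,\varepsilon)=(1,0)$, the cycle must be directed in one of its two ways, and all other edges must point toward it. Each of these assignments satisfies (3) and has the prescribed boundary labels. ∎

The next lemma matches up the paths for different orderings.

**Lemma 4.** *There is an equivalence relation $\sim$ on the paths of $\tilde D$, relating only paths with the same endpoints, such that:*

1. *each class contains exactly one path for each ordering of its crossings;*
2. *$\sim$ is preserved by $\tau$;*
3. *$\sim$ is compatible with concatenation.*

*Proof.* Sliding the saddles vertically identifies the surfaces $\Sigma$ for different orderings. This identification is canonical up to isotopy, because the heights range over a convex set.

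Suppose there is a path $\pi$ from $x$ to $z$. Let $T$ be a genus-one component of $\Sigma$. Orient $T$, and put
$$H_T=H_1(T;\mathbb R)/\langle\text{boundary circles}\rangle\cong\mathbb R^2.$$
The path $\pi$ directs the cycle in the graph of $T$. This co-orients, and hence orients, the nonseparating horizontal circles of $T$. Cutting along any two of them shows that they represent the same class $\gamma_T(\pi)\in H_T$. This class is nonzero, and reversing the cycle negates it.

Consider the symmetrized Seifert form
$$\beta(a,b)=\operatorname{lk}(a,b^+)+\operatorname{lk}(a,b^-),$$
where $b^\pm$ are the two push-offs of $b$ from $T$. It has three properties.

- It descends to $H_T$, because each boundary circle bounds a disc in the top or bottom plane.
- It is nondegenerate on $H_T$. Indeed, on integral classes it agrees modulo 2 with the intersection form, so its determinant is odd.
- It satisfies $\beta(\gamma_T(\pi),\gamma_T(\pi))=0$, because a horizontal circle can be pushed off within its own plane.

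So $\beta$ is indefinite, and $\beta(a,a)=a_1a_2$ in suitable coordinates. The set
$$\{a\in H_T\setminus\{0\}:\ \beta(a,a)\ge0\}$$
therefore has two components, which are exchanged by $a\mapsto-a$. Call them the *cones* of $T$. Define
$$\pi\sim\pi'\iff \gamma_T(\pi)\text{ and }\gamma_T(\pi')\text{ lie in the same cone, for every genus-one component }T.$$
Reversing the orientation of $T$ preserves $\beta$ and negates both classes, so the relation does not depend on that choice.

Property 1 follows from Lemma 3, since the two directions of a cycle give opposite cones. Property 2 holds because the half-turn preserves heights and linking numbers.

For property 3, let $\pi\sim\pi'$, and extend both by the same initial and final paths to obtain $\hat\pi$ and $\hat\pi'$. The surface $\Sigma$ is a horizontal slab of the surface $\hat\Sigma$ of the longer paths. Let $\hat T$ be a genus-one component of $\hat\Sigma$.

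If some horizontal circle outside the interior of the slab is nonseparating in $\hat T$, then $\hat\pi$ and $\hat\pi'$ give it the same label. Hence $\gamma_{\hat T}(\hat\pi)=\gamma_{\hat T}(\hat\pi')$.

Otherwise the cycle of $\hat T$ lies inside the slab, so it belongs to a genus-one component $T\subset\hat T$ of $\Sigma$. Orient $T$ as a subsurface of $\hat T$. Its boundary circles vanish in $H_{\hat T}$, so inclusion induces a map $H_T\to H_{\hat T}$. This map preserves $\beta$, so it is an isomorphism taking cones to cones. It sends $\gamma_T(\pi)$ and $\gamma_T(\pi')$ to $\gamma_{\hat T}(\hat\pi)$ and $\gamma_{\hat T}(\hat\pi')$, which therefore lie in the same cone.

Thus $\hat\pi\sim\hat\pi'$. ∎

## 4. Construction of the chain map

Call a state of $\tilde D$ *symmetric* if $\tau$ preserves it. Let $B\subset\tilde C$ be the span of all generators over symmetric states, with arbitrary labels. On $B$ put
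$$\Delta=\sum_{m=1}^n d_m''d_m'.$$
We will construct $\Phi$ as a composite of chain maps
$$(C,d_A)\longrightarrow(B,\ \Delta+1+\tau)\longrightarrow(\tilde C,\partial).$$

**Lemma 5.** *Let $x,y$ be generators of $C$ over states $u$ and $u\sqcup\{m\}$. For either ordering of the two lifts of $m$, there is exactly one path from $\tilde x$ to $\tilde y$ if $y$ occurs in $d_Ax$, and there is none otherwise.*

*Proof.* The cobordism from $x$ to $y$ consists of cylinders and one pair of pants $P$. The cobordism from $\tilde x$ to $\tilde y$ is its double cover. We apply Lemma 3 to both. The cylinders impose the same conditions upstairs and downstairs, so assume that these hold. Since $\partial P$ is null-homologous in $(\mathbb C\setminus\{0\})\times[0,1]$, it has either zero or two essential circles.

If it has none, then $k(y)=k(x)$, and $P$ lifts to two copies of itself. Both conditions say that $P$ has exactly one exit.

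If it has two, then $P$ lifts to a connected surface with Euler characteristic $-2$ and four boundary circles, which has genus zero. Suppose $P$ has $a$ essential exits and $b$ trivial exits. Its lift has $a+2b$ exits, so a path upstairs exists exactly when $(a,b)=(1,0)$. Downstairs, an arrow requires $a+b=1$, and $k(y)-k(x)=2a-2$. So a $k$-preserving arrow also exists exactly when $(a,b)=(1,0)$.

In both cases the path is unique, because all components have genus zero. ∎

**Lemma 6.** *There is a linear map $\phi:C\to B$ with $(\Delta+1+\tau)\phi=\phi d_A$ and $\phi x\in\tilde x+R_x$ for each generator $x$.*

*Proof.* By Lemma 4 there is a finite category whose objects are the generators of $B$ and whose morphisms are the classes of paths between them. The paths may pass through non-symmetric states. The half-turn acts on this category by an involution $f\mapsto\bar f$. Say that a morphism has *length* $r$ if it changes $2r$ crossings.

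*Unique factorization.* Let $f$ go from state $u$ to state $v$, and let $w$ be a symmetric state with $u\subseteq w\subseteq v$. Apply Lemma 4(1) to an ordering that lists $w\setminus u$ first. It shows that $f$ has exactly one factorization $f=f_2f_1$ through a generator over $w$. If $\bar f=f$, then $\bar f_2\bar f_1$ is another such factorization. Hence
$$\textit{the factors of a fixed morphism are fixed.}\tag{4}$$

*An acyclic ideal.* Let $\mathcal A$ be the $\mathbb F$-algebra with the morphisms as a basis. The product is composition when that is defined, and zero otherwise. In $\mathcal A$, let

- $e$ be the sum of the identity morphisms of the fixed objects;
- $\delta$ be the sum of all morphisms of length one;
- $\delta_0$ be the sum of the fixed morphisms of length one.

A morphism of length two has exactly two factorizations into morphisms of length one. Therefore $\delta^2=0$ and, by (4), also $\delta_0^2=0$. Both $\delta$ and $\delta_0$ are invariant under the involution. So
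$$\nabla a=\delta a+a\delta_0+(a+\bar a)$$
is a sum of three commuting square-zero operators on $\mathcal A$, and $\nabla^2=0$.

Let $N$ be the span of the non-fixed morphisms of positive length. By (4) it is a two-sided ideal. It is also invariant under the involution, so it is a subcomplex of $(\mathcal A,\nabla)$. Filter $N$ by length. The associated graded differential is $a\mapsto a+\bar a$, and no basis element of $N$ is fixed. By (F1) and (F2), $N$ is acyclic.

Now $\nabla e=\delta e+\delta_0$ is the sum of the non-fixed morphisms of length one with fixed source. It is thus a cycle in $N$, and so equals $\nabla h$ for some $h\in N$. The element $\alpha=e+h$ satisfies $\nabla\alpha=0$, that is,
$$\delta\alpha+\alpha+\bar\alpha=\alpha\delta_0.\tag{5}$$

*The map.* Let $\mathcal A$ act on $B$, with each morphism sending its source to its target and all other generators to zero. Then $\bar a$ acts as $\tau a\tau$. By Lemma 4(1), $\delta$ acts as $\Delta$.

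A fixed morphism has fixed endpoints. Conversely, by Lemma 5, a morphism $\tilde x\to\tilde y$ of length one is unique and hence fixed, and it exists exactly when $y$ occurs in $d_Ax$. Thus $\delta_0\tilde x=\widetilde{d_Ax}$.

Put $\phi x=\alpha\tilde x=\tilde x+h\tilde x$, which lies in $\tilde x+R_x$. Applying (5) to $\tilde x=\tau\tilde x$ gives $(\Delta+1+\tau)\phi x=\phi d_Ax$. ∎

It remains to pass from $B$ to $\tilde C$, which we do one crossing at a time. For $0\le m\le n$, let $B_m\subset\tilde C$ be the span of the generators whose states agree at the two lifts of each of the crossings $1,\dots,m$. On $B_m$ put
$$\partial_m=1+\tau+\sum_{l\le m}d_l''d_l'+\sum_{l>m}(d_l'+d_l'').$$
Then $(B_n,\partial_n)=(B,\Delta+1+\tau)$ and $(B_0,\partial_0)=(\tilde C,\partial)$.

**Lemma 7.** *For $1\le m\le n$, define $\Psi_m:B_m\to B_{m-1}$ on generators by*
$$\Psi_my=\begin{cases}\tau y+d_m'y&\text{if both lifts of $m$ are 0-resolved in $y$,}\\ y&\text{if both are 1-resolved.}\end{cases}$$
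*Then $\partial_{m-1}\Psi_m=\Psi_m\partial_m$.*

*Proof.* Put $p=d_m'$ and $q=d_m''$. For $l\ne m$, the terms $d_l''d_l'$ and $d_l'+d_l''$ commute with $\tau$ and $p$ and do not change the resolutions over $m$. So those occurring in $\partial_m$ commute with $\Psi_m$, and it suffices to check that
$$(1+\tau+p+q)\Psi_my=\Psi_m(1+\tau+qp)y.$$
In the second case of the definition, both sides equal $(1+\tau)y$. In the first case, the equation is the identity
$$(1+\tau+p+q)(\tau+p)=(\tau+p)(1+\tau)+qp$$
applied to $y$. This identity follows from $\tau^2=1$, $p^2=0$ and $\tau p=q\tau$. ∎

*Proof of Theorem 2.* Set $\Phi=\Psi_1\cdots\Psi_n\,\phi$. Lemmas 6 and 7 give $\partial\Phi=\Phi d_A$. The space $R_x$ is spanned by generators, is invariant under $\tau$ and the edge maps, and contains each $d_m'\tilde x$. So each $\Psi_m$ takes $B_m\cap(\tilde x+R_x)$ into $\tilde x+R_x$. Hence $\Phi x\in\tilde x+R_x$. ∎

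This completes the proof of Theorem 1.

**Example.** Let $D$ be the closure of the 2-braid $\sigma_1$, so that $\tilde L$ is a Hopf link. The 0-resolution of $D$ has two essential circles.

For $x=(+,-)$ we have $\Delta\tilde x=\widetilde{d_Ax}$, so Lemma 6 needs no correction. Lemma 7 gives $\Phi x=\tilde x+d_1'\tilde x$.

For $x=(+,+)$ we have $d_Ax=0$ but $\Delta\tilde x=z+\tau z$, where $z$ labels the two trivial circles of the all-1 resolution of $\tilde D$ by $(+,-)$. Lemma 6 adds $z$ or $\tau z$, so we may take $\Phi x=\tilde x+d_1'\tilde x+z$.

## References

[APS] M. Asaeda, J. Przytycki and A. Sikora, *Categorification of the Kauffman bracket skein module of I-bundles over surfaces*, Algebr. Geom. Topol. 4 (2004).

[BPS] M. Borodzik, W. Politarczyk and M. Silvero, *Khovanov homotopy type, periodic links and localizations*, Math. Ann. 380 (2021); arXiv:1807.08795.

[C] J. Cornish, *Sutured annular Khovanov homology and two periodic braids*, arXiv:1606.03034.

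[HKK] P. Hu, D. Kriz and I. Kriz, *Field theories, stable homotopy theory, and Khovanov homology*, Topology Proc. 48 (2016); arXiv:1203.4773.

[K] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).

[LLS] T. Lawson, R. Lipshitz and S. Sarkar, *Khovanov homotopy type, Burnside category and products*, Geom. Topol. 24 (2020); arXiv:1505.00213.

[LS] R. Lipshitz and S. Sarkar, *A Khovanov stable homotopy type*, J. Amer. Math. Soc. 27 (2014).

[R] L. Roberts, *On knot Floer homology in double branched covers*, Geom. Topol. 17 (2013).

[SZ] M. Stoffregen and M. Zhang, *Localization in Khovanov homology*, Geom. Topol. 28 (2024); arXiv:1810.04769.

[Z] M. Zhang, *A rank inequality for the annular Khovanov homology of 2-periodic links*, Algebr. Geom. Topol. 18 (2018), 1147–1194; arXiv:1707.03279.
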